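# Bootstrapping Without Large Spin: On the Uniqueness of Liouville and the Accumulation of Twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Collier, Kravchuk, Lin and Yin that, for $c>1$, a crossing-symmetric four-point function with only scalar Virasoro primaries in its OPEs is that of Liouville theory. The result holds whenever the external dimensions exceed $\frac{c-1}{16}$, and under much weaker assumptions than conjectured. With complex OPE coefficients, it suffices that spins obey $|\ell|\le\theta\Delta+{\rm const}$ for some $\theta<1$. For identical external operators with non-negative coefficients, it suffices that finitely many spins have twist below $\frac{c-1}{12}+\epsilon$. Neither statement uses modular invariance, degenerate fields or continuity of the spectrum. We deduce that the semidefinite bounds on the spectral function converge to the Liouville answer, and that a unitary CFT with bounded spins is Liouville theory tensored with a TQFT.

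## 1 Introduction

The DOZZ structure constants [2] of Liouville theory are usually derived from crossing equations that involve degenerate fields [3]. These fields are absent from the spectrum, so the derivation does not tell us whether another CFT could have a similar operator content.

Collier, Kravchuk, Lin and Yin [1] studied this question through the *spectral function* $f(\Delta_*)$, the fraction of a four-point function at $z=\bar z=\frac12$ contributed by primaries of dimension at most $\Delta_*$. Assuming only scalar primaries, they computed bounds $f^\pm_N$ at derivative order $N$. They conjectured that:

- the DOZZ solution is the only scalar solution of crossing, even without unitarity;
- both bounds converge to the Liouville spectral function;
- Liouville theory is, up to a TQFT factor, the only unitary $c>1$ CFT with bounded spins.

Recent work still treats this uniqueness as a conjecture [4, 5]. The closest analytic argument rewrites diagonal crossing as a relation between the fusion kernel and its inverse; see [6, §5] and [7]. It applies the kernel under the integral to a density on the scalar continuum. To settle the conjecture one must justify this step and also deal with discrete operators and operators below the continuum. We do so, and we allow spin as well.

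Write $c=1+6Q^2>1$, $Q=b+b^{-1}$, $\xi=\frac{c-1}{24}$ and $h=\xi+P^2$. Four external scalars of weights $h_j=\xi+P_j^2>0$ are called *admissible* if
$$|{\rm Im}\,P_j|+|{\rm Im}\,P_{j+1}|<Q/2,\qquad j\in\mathbb Z/4 .$$
This holds whenever all four dimensions exceed $\frac{c-1}{16}$. Solutions of crossing are defined in section 2.1.

**Theorem 1.** *Consider a solution of crossing with admissible external scalars and complex coefficients. Suppose that in both channels the internal spins obey $|\ell|\le\theta\Delta+{\rm const}$ for some $\theta<1$. Then the solution is a constant multiple of the Liouville solution.*

The condition $\theta<1$ is optimal, since $\theta=1$ is the unitarity bound.

With positivity, an assumption on low twist alone is enough. For identical external scalars of dimension $\Delta_\phi$, set $h_*=\xi$ if $\Delta_\phi>\frac{c-1}{16}$. If $\Delta_\phi<\frac{c-1}{16}$, write $\Delta_\phi=2\alpha(Q-\alpha)$ with $0<\alpha<Q/4$, and set $h_*=2\alpha(Q-2\alpha)<\xi$.

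**Theorem 2.** *Consider a nonzero solution with non-negative coefficients and identical external scalars of dimension $\Delta_\phi\ne\frac{c-1}{16}$. Suppose that, for some $\epsilon>0$, only finitely many spins occur with $\min(h,\bar h)\le h_*+\epsilon$. Then $\Delta_\phi>\frac{c-1}{16}$, and the solution is a multiple of the Liouville solution.*

Twist accumulation in compact CFTs was found in [8–10], with rigorous results for global blocks and for the torus in [11, 12]. Those arguments rely on the vacuum and a twist gap. Theorem 2 needs neither, and says that *the Liouville correlator is the only one whose twists do not accumulate at or below $2h_*$*.

We use two standard results on Virasoro blocks: Zamolodchikov's elliptic representation [13] and the Ponsot–Teschner fusion formula [14]. They are stated in section 2 and taken as established, as is usual in the physics literature; see [16] for their mathematical status.

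Section 2 sets up the problem. Sections 3 and 4 prove Theorems 1 and 2, by expanding one chirality in the $s$-channel and the other in the $t$-channel. Section 5 treats the semidefinite bounds and section 6 treats full CFTs. Section 7 lists what remains open. Estimates on the fusion kernel are collected in the appendix.

## 2 The crossing equation and the fusion kernel

### 2.1 Solutions of crossing

Let $\mathcal F_h(z)$ be the $s$-channel block of $\langle\phi_1(0)\phi_2(z)\phi_3(1)\phi_4(\infty)\rangle$, and let $\tilde{\mathcal F}_h$ be the block with $h_1\leftrightarrow h_3$.

If $h_1=h_2$ and $h_3=h_4$, the block is regular at $h=0$, where it equals the vacuum block. Internal weights then range over $\mathcal I_s=[0,\infty)$. Otherwise the block generically has a pole at $h=0$, and we take $\mathcal I_s=[h_0,\infty)$ with arbitrarily small $h_0>0$. Define $\mathcal I_t$ in the same way.

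A *solution* is a pair of locally finite complex measures $\mu$ on $\mathcal I_s^2$ and $\nu$ on $\mathcal I_t^2$, supported on integer spins, such that
$$\int d\mu\,\mathcal F_h(z)\mathcal F_{\bar h}(\bar z)=\int d\nu\,\tilde{\mathcal F}_h(1-z)\tilde{\mathcal F}_{\bar h}(1-\bar z),\qquad 0<z,\bar z<1, \tag{1}$$
with both integrals absolutely convergent. In Theorem 2 we have $\mu=\nu\ge0$. Exchanging $h\leftrightarrow\bar h$ gives another solution, which we call the *mirror*.

Put $\bar z=1-u$ and define
$$F_h(z)=z^{h_1+h_2}\mathcal F_h(z),\qquad E_h(u)=u^{h_2+h_3}\mathcal F_h(1-u),$$
$$\tilde F_h(u)=u^{h_2+h_3}\tilde{\mathcal F}_h(u),\qquad \tilde E_h(z)=z^{h_1+h_2}\tilde{\mathcal F}_h(1-z).$$
Then (1) reads
$$g(z,u)\equiv\int d\mu\,F_h(z)E_{\bar h}(u)=\int d\nu\,\tilde E_h(z)\tilde F_{\bar h}(u). \tag{2}$$
Here $F_h(z)=\sum_{n\ge0}k_n(h)z^{h+n}$ with $k_0=1$. For identical external operators the $k_n(h)$ are squared norms, hence non-negative. Below, $C$ and $\Lambda$ denote constants that may change from line to line.

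### 2.2 Uniqueness of block expansions

Our first input [13] is
$$F_h(z)=(16q)^h\,\mathcal A(z)\,H(h,q),\qquad H(h,0)=1 .$$
Here $q(z)$ is the elliptic nome, and $\mathcal A$ is independent of $h$, holomorphic and nonzero for $|z|<1$. The function $H$ is holomorphic in $|q|<1$ and in the external weights. It is meromorphic in $h$, with poles only at degenerate weights, none of which is positive. It tends to $1$, locally uniformly in $q$, as $h\to\infty$ in a sector around the positive axis.

Cauchy's estimate on $|z|=\frac12$ gives
$$\sum_n|k_n(h)|\,4^{-n}\le C\Lambda^{|h|}, \tag{3}$$
both for $h\in\mathcal I_s$ and for $h=\xi+P^2$ with $|{\rm Im}\,P|$ small. Also $|H|\ge\frac12$ for small $q$, uniformly in $h\in\mathcal I_s$. Every solution therefore has *at most exponential growth*: $\int d|\mu|\,\Lambda^{-h-\bar h}<\infty$ for some $\Lambda$, and likewise for $\nu$.

**Lemma 1.** *Let $M$ be a complex measure on $\mathcal I_s\times\mathcal I_t$ of at most exponential growth. Suppose that for each $0<\lambda\le1$,*
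$$\int M(dx,dy)\,F_x(\lambda u)\tilde F_y(u)=O(u^T)\qquad(u\to0).$$
*Then $M$ vanishes on $x+y<T$. Likewise, in one variable, if $\int M(dx)F_x(z)=0$ for all small $z$, then $M=0$.*

*Proof.* First suppose that $\int_0^\infty u^t\rho(dt)=O(u^T)$ for a measure $\rho$ of at most exponential growth. The function
$$\zeta\mapsto\int_{t<T}e^{\zeta(T-t)}\rho(dt)$$
is entire of exponential type, and is bounded on ${\rm Re}\,\zeta\le0$ and on the positive axis. By Phragmén–Lindelöf it is bounded everywhere, hence constant. It tends to zero as $\zeta\to-\infty$, so $\rho=0$ on $[0,T)$.

By (3), for small $z,u$ we may expand $\int M\,F_x(z)\tilde F_y(u)=\int z^xu^y\rho(dx,dy)$. Here $\rho$ is the sum over $m,n\ge0$ of the translates by $(m,n)$ of $k_m(x)\tilde k_n(y)M$.

Apply the first step to the pushforward of $\lambda^x\rho$ under $x+y$. Varying $\lambda$, we find that the restriction of $\rho$ to $x+y<T$ has zero Laplace transform, so it vanishes. Since $k_0=\tilde k_0=1$, induction on $\lfloor x+y\rfloor$ gives $M=0$ there. The one-variable case is the same. ∎

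### 2.3 The fusion kernel

Set $x=\xi+P^2$ and $y=\xi+P'^2$. Define $\omega_s(dx)=w_s(P)\,dP$ on $P>0$, with
$$w_s(P)=\frac{\Gamma_b(\frac Q2\pm iP\pm iP_1\pm iP_2)\,\Gamma_b(\frac Q2\pm iP\pm iP_3\pm iP_4)}{\Gamma_b(\pm2iP)\,\Gamma_b(Q\pm2iP)} .$$
A product over all signs is understood. Define $\omega_t$ and $w_t$ by $P_1\leftrightarrow P_3$.

Up to a factor symmetric in the four external momenta, $w_s$ is the product of two DOZZ constants. The *Liouville solution* [2, 14] is the pair $(\omega_s,\omega_t)$ placed on $h=\bar h$. For admissible weights, $w_s$ is even, holomorphic near the real axis, and positive on it except for a double zero at $P=0$.

Our second input [14] is that, for admissible weights and $x,y>\xi$,
$$E_x(u)=\int\omega_t(dy)\,K(x,y)\tilde F_y(u),\qquad \tilde E_y(z)=\int\omega_s(dx)\,K(x,y)F_x(z). \tag{4}$$
The same function $K$ appears in both formulas. It is written out in the appendix, where we prove the following.

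**Lemma 2.** *For admissible weights, $K$ is holomorphic near $\mathcal I_s\times\mathcal I_t$ and obeys $|K(x,y)|\le C\Lambda^{x+y}$ on that set. For small $u$ and $z$, (4) holds for all $x\in\mathcal I_s$ and $y\in\mathcal I_t$.*

One consequence will be used repeatedly.

**Independence.** *For distinct $x_1,\dots,x_n\in\mathcal I_s$, the functions $K(x_j,\cdot)$ are linearly independent on every interval of $\mathcal I_t$. The same holds with the arguments exchanged.*

Indeed, a linear relation would extend to all $y$ by analyticity. By (4) it would give a relation among the blocks $F_{x_j}$, which have distinct leading powers.

## 3 The uniqueness of the DOZZ solution

### 3.1 A mixed-channel identity

Let $\mu_\ell(dx)$ be the part of $\mu$ at $(h,\bar h)=(x,x+\ell)$. Let $\nu_\ell(dy)$ be the part of $\nu$ at $(h,\bar h)=(y+\ell,y)$. In (2), let $g^s_R$ be the $s$-channel integral restricted to $h\le R$, and $g^t_R$ the $t$-channel integral restricted to $\bar h\le R$.

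**Lemma 3.** *Let the external weights be admissible. Suppose that finitely many spins occur with $\min(h,\bar h)\le R$, and that all internal weights are at least $r$, where $0\le r\le\xi$. Suppose also that for small $z,u$,*
$$|g-g^s_R|\le Cz^Ru^r,\qquad |g-g^t_R|\le Cu^Rz^r. \tag{5}$$
*Then, as measures on $x+y<R+r$,*
$$\sum_\ell\mu_\ell(dx)\,K(x+\ell,y)\,\omega_t(dy)=\omega_s(dx)\sum_\ell K(x,y+\ell)\,\nu_\ell(dy). \tag{6}$$

*Proof.* The integrals defining $g_R^s$ and $g_R^t$ run over compact sets. Insert (4). By (3) and Lemma 2, Fubini's theorem applies for small $z,u$.

Thus $g^s_R$ is the integral of $F_x(z)\tilde F_y(u)$ against the left side of (6), restricted to $x\le R$. Similarly, $g^t_R$ is its integral against the right side, restricted to $y\le R$. By (5), their difference at $z=\lambda u$ is $O(u^{R+r})$, and Lemma 1 applies. The restrictions have no effect on $x+y<R+r$, because $x,y\ge r$. ∎

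Now assume the hypotheses of Theorem 1. The spin condition gives
$$\bar h\le\tfrac{1+\theta}{1-\theta}\,h+C$$
and its mirror, so finitely many spins occur below any given twist. By (3) and Lemma 2, $|F_h(z)|\le C(\Lambda z)^h$ and $|E_{\bar h}(u)|\le C\Lambda^{\bar h}$ for small $z,u$. Hence, for $z\le z_0$,
$$|g-g_R^s|\le C\,(z/z_0)^R\int d|\mu|\,(\Lambda z_0)^h\Lambda^{\bar h}.$$
The integral is finite for small $z_0$, by the spin condition and the exponential growth bound. The $t$-channel is treated in the same way. So (5) holds with $r=0$ for every $R$, and (6) holds everywhere.

### 3.2 Excluding light and discrete operators

Let $\mathcal Z\subset\mathcal I_s$ be a bounded Borel set with $\omega_s(\mathcal Z)=0$. The right side of (6) vanishes for $x\in\mathcal Z$. On $\mathcal Z$, write $\mu_\ell=e_\ell(x)\,m$ with $m=\sum_\ell|\mu_\ell|$. For $m$-almost every $x$ we then have
$$\sum_\ell e_\ell(x)K(x+\ell,y)=0\quad\text{for almost every } y>\xi .$$
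The sum is finite, so independence forces every $e_\ell(x)$ to vanish. Thus $m=0$.

It follows that $\mu_\ell=A_\ell(x)\,\omega_s(dx)$, and in the same way $\nu_\ell=B_\ell(y)\,\omega_t(dy)$. In particular $\mu$ has no atoms and is concentrated on $h>\xi$. Applying this to the mirror shows that $\mu$ is also concentrated on $\bar h>\xi$. Therefore we may take
$$A_\ell(x)=0\qquad\text{when } x+\ell\le\xi . \tag{7}$$
Equation (6) becomes
$$\sum_\ell A_\ell(x)K(x+\ell,y)=\sum_\ell B_\ell(y)K(x,y+\ell)\equiv\Omega(x,y) \tag{8}$$
for almost every $x,y>\xi$.

### 3.3 Excluding spin

By Fubini, there is a countable dense set $Y\subset(\xi,\infty)$ such that, for almost every $x$, (8) holds for all $y\in Y$. For each $y\in Y$, the function $\Omega(\cdot,y)$ is a finite sum of analytic functions on $(\xi,\infty)$.

On $\xi<x<\xi+1$, equation (7) leaves only spins $0\le\ell\le L$, for some finite $L$. Consider the matrix with rows labelled by $y\in Y$ and columns
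$$\Omega(x,y),\quad K(x,y),\quad K(x+1,y),\quad\dots,\quad K(x+L,y).$$
Its minors of size $L+2$ are analytic in $x$, and by (8) they vanish almost everywhere on $(\xi,\xi+1)$. They therefore vanish for all $x>\xi$. The last $L+1$ columns are independent, so $\Omega(x,\cdot)$ lies in their span for every $x>\xi$.

Compare this with the left side of (8). Independence gives $A_\ell=0$ almost everywhere for all $\ell<0$. The mirror argument removes $\ell>0$, and exchanging the channels removes all spin from $\nu$.

What remains of (8) is
$$\big(A_0(x)-B_0(y)\big)K(x,y)=0 .$$
Since $K$ is analytic and not identically zero, $A_0(x)=B_0(y)$ almost everywhere. Both therefore equal a single constant. This proves Theorem 1. ∎

## 4 Constraints from unitarity

We now prove Theorem 2. The external operators are identical, so we drop tildes and channel labels. Take $\epsilon<1$ and $R=h_*+\epsilon$. We need two further facts, both derived in the appendix.

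The first is the cross-channel limit of the blocks [9, 10].

**Lemma 4.** *As $u\to0$, we have $E_h(u)\le Cu^{h_*}|\log u|$ uniformly for bounded $h$. For every $h\ge0$ and $\delta>0$, $E_h(u)/u^{h_*+\delta}\to\infty$. If $\Delta_\phi<\frac{c-1}{16}$ and $h>0$, then also $E_h(u)/u^{h_*}\to\infty$.*

The second is a uniform version of the large-weight asymptotics in [10, appendix C].

**Lemma 5.** *Let $\Delta_\phi>\frac{c-1}{16}$ and let $\eta>0$ be small. For $P\ge0$ and $|{\rm Im}\,P'|\le\eta$,*
$$w(P')K(x,y)=\mathcal N(P)\left[\psi(P')e^{2\pi iPP'}+\psi(-P')e^{-2\pi iPP'}+\varrho(P,P')\right]. \tag{9}$$
*Here $\mathcal N$ is positive and continuous, $\psi$ and $\varrho$ are holomorphic in $P'$, $\psi$ has a simple zero at $0$, and $\varrho(P,0)=0$. Moreover,*
$$|\psi|\le Ce^{C|P'|^2},\qquad|\varrho|\le Ce^{-2\pi\eta P+C|P'|^2}.$$

### 4.1 The lowest twist

We use a double lightcone limit, as in [11]. Let $y_0$ be the infimum of $\bar h$ on the support of $\mu$. Positivity gives $F_h(z)\le(2z)^hF_h(\frac12)$ for $z\le\frac12$. Using this first in the $s$-channel and then in the $t$-channel,
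$$0\le g-g^s_R\le(2z)^R\,g(\tfrac12,u)\le Cz^Ru^{y_0}. \tag{10}$$

Lemma 4 gives $g_R^s\le Cu^{h_*}|\log u|$. For a lower bound on $g$, keep only the $t$-channel terms with $\bar h<y_0+\delta$, and use $F_{\bar h}(u)\ge u^{\bar h}$, Lemma 4 and Fatou's lemma. For small $z,u$ we obtain
$$z^{h_*+\delta}u^{y_0+\delta}\le g(z,u)\le Cu^{h_*}|\log u|+Cz^{h_*+\epsilon}u^{y_0}.$$

Suppose $y_0<h_*$. Set $z=u^\lambda$ with $0<\lambda h_*<h_*-y_0$, and take $\delta$ small. As $u\to0$, the left side dominates both terms on the right, a contradiction. Thus $\bar h\ge h_*$ on the support, and by the mirror argument $h\ge h_*$.

The $t$-channel now gives $g(\frac12,u)\le Cu^{h_*}$. If $\Delta_\phi<\frac{c-1}{16}$, the $s$-channel, Lemma 4 and Fatou's lemma give $g(\frac12,u)/u^{h_*}\to\infty$. This case is therefore impossible.

From now on $\Delta_\phi>\frac{c-1}{16}$ and $h_*=\xi$.

### 4.2 Analyticity at the threshold

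By (10) and its $t$-channel counterpart, Lemma 3 applies with $r=\xi$. Hence (6) holds on $W\times W$, where $W=[\xi,\xi+\frac\epsilon2)$. Only spins $0\le\ell\le L$ occur there, for some $L$. The argument of section 3.2 is local, so on $W$ we have $\mu_\ell=A_\ell\,\omega$ and $\nu_\ell=B_\ell\,\omega$, and (8) holds almost everywhere on $W\times W$.

By independence, we can choose $x_0,\dots,x_L\in W$ at which (8) holds for almost every $y\in W$, and such that
$$\det\big[K(x_j,\xi+\ell)\big]_{j,\ell=0}^L\neq0 .$$
Solving these equations by Cramer's rule shows that, near $y=\xi$, each $B_\ell$ agrees almost everywhere with a function holomorphic at $\xi$.

Fix $0<z<1$ and define positive measures on $[\xi,\infty)$ by
$$\sigma_z(dx)=\int_hF_h(z)\,\mu(dh,dx),\qquad\tau_z(dy)=\sum_\ell E_{y+\ell}(z)\,\nu_\ell(dy).$$
Crossing says that
$$g(z,u)=\int\sigma_z(dx)E_x(u)=\int\tau_z(dy)F_y(u). \tag{11}$$
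We have shown that near the threshold $\tau_z=T_z(y)\,\omega(dy)$, with $T_z$ holomorphic at $\xi$.

### 4.3 From the threshold to all twists

A characteristic function that is analytic at the origin is analytic along the whole real line. We now adapt this classical fact to the fusion transform. We use Landau's theorem [17, Theorem II.5b]: the Laplace transform of a positive measure is singular at the real point of its line of convergence.

Fix a small $u_0$. For $\kappa>0$, define
$$\Psi(\kappa)=\int_0^{u_0}g(z,u)\,u^{\kappa^2-\xi-1}du .$$
The same transform of $F_y(u)$ is
$$\chi(P',\kappa)=\sum_nk_n(y)\,\frac{u_0^{P'^2+n+\kappa^2}}{P'^2+n+\kappa^2}.$$

**The $t$-channel.** Here $\Psi=\int\tau_z(dy)\,\chi$. Fix a small $\delta>0$. The contributions with $n\ge1$ or $P'\ge\delta$ are holomorphic at $\kappa=0$. The remaining term is
$$\frac12\int_{-\delta}^{\delta}dP'\,w(P')\,T_z(\xi+P'^2)\,\frac{u_0^{P'^2+\kappa^2}}{P'^2+\kappa^2}.$$
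Deform the contour to the upper semicircle. The new integral is holomorphic at $\kappa=0$. So is the residue term $\frac{\pi}{2\kappa}w(i\kappa)T_z(\xi-\kappa^2)$, because $w(0)=0$. Thus $\Psi$ continues holomorphically to a disc around $\kappa=0$.

**The $s$-channel.** Let $\Psi_x$ be the transform of $E_x$. Positivity and (4) give
$$\Psi(\kappa)=\int\sigma_z(dx)\,\Psi_x(\kappa),\qquad \Psi_x(\kappa)=\frac12\int_{\mathbb R}dP'\,w(P')K(x,y)\chi(P',\kappa)>0 .$$
Insert (9), and combine the first two terms using the evenness of $\chi$. For $0<\kappa<\eta/2$, shift the contour to ${\rm Im}\,P'=\eta$. This is allowed by (3) when $u_0$ is small, and it crosses only the pole at $P'=i\kappa$. The result is
$$\Psi_x(\kappa)=\mathcal N(P)\left[\frac{\pi\psi(i\kappa)}{\kappa}\,e^{-2\pi\kappa P}+\mathcal R(P,\kappa)\right]. \tag{12}$$
The remainder $\mathcal R$ consists of the shifted integrals and the term $\frac\pi{2\kappa}\varrho(P,i\kappa)$. It is holomorphic for $|\kappa|<\eta/2$, and there $|\mathcal R|\le Ce^{-2\pi\eta P}$. The coefficient $\pi\psi(i\kappa)/\kappa$ is holomorphic and nonzero near $0$.

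**Comparison.** For small $\kappa>0$, the first term of (12) dominates at large $P$. Since $\Psi(\kappa)$ is finite, the integral
$$\hat\sigma(\kappa)=\int\sigma_z(dx)\,\mathcal N(P)\,e^{-2\pi\kappa P}$$
converges for every $\kappa>0$. Consequently $\int\sigma_z\,\mathcal N\mathcal R$ is holomorphic near $\kappa=0$. Integrating (12) then shows that $\hat\sigma$ continues holomorphically to $\kappa=0$. By Landau's theorem, the integral $\hat\sigma(\kappa)$ converges for some $\kappa<0$.

By (9), the function $\int\sigma_z(dx)\,w(P')K(x,y)$ is therefore holomorphic in a strip around the real $P'$ axis, and is bounded there by $Ce^{C|P'|^2}$. We may now insert (4) in (11) and exchange the integrals. Lemma 1 gives
$$\tau_z=T_z(y)\,\omega(dy)\ \text{ on all of }[\xi,\infty),\qquad T_z(y)=\int\sigma_z(dx)K(x,y).$$
In particular, $T_z$ is analytic for all $y>\xi$.

### 4.4 Reduction to bounded spin

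By positivity, each $\nu_\ell$ has a density $B_\ell\ge0$ with respect to $\omega$ on the whole half-line. For almost every $y$ and all rational $z\in(0,1)$,
$$T_z(y)=\sum_\ell B_\ell(y)E_{y+\ell}(z).$$
This sum could a priori be infinite, but for $y\in W$ it contains only $0\le\ell\le L$.

Repeat the argument of section 3.3, with rows labelled by rational $z$ and columns $T_z(y),E_y(z),\dots,E_{y+L}(z)$. It shows that for every $y>\xi$, the function $z\mapsto T_z(y)$ is a combination of $E_y,\dots,E_{y+L}$.

Now $E_h(z)$ equals $F_h(1-z)$ times a factor independent of $h$. Comparing the convergent expansions in $1-z$ gives $B_\ell=0$ almost everywhere unless $0\le\ell\le L$. The spins are thus bounded, and Theorem 1 completes the proof of Theorem 2. ∎

## 5 Convergence of the spectral function bounds

Keep the external operators identical. Let $\mathcal S\subset[0,\infty)^2$ be a closed set of allowed weights with integer spins. Assume that, for some $\epsilon>0$, only finitely many spins in $\mathcal S$ have $\min(h,\bar h)\le h_*+\epsilon$. Define
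$$Z(z,\bar z)=\frac{\mathcal F_h(z)\mathcal F_{\bar h}(\bar z)}{\mathcal F_h(\frac12)\mathcal F_{\bar h}(\frac12)},\qquad v_{mn}(h,\bar h)=\partial_z^m\partial_{\bar z}^nZ\big|_{z=\bar z=1/2}.$$
Let $\mathbf v_N$ be the vector of the $v_{mn}$ with odd $m+n\le N$, and let $\Theta$ be the indicator function of $h+\bar h\le\Delta_*$. The bounds are
$$f_N^+(\Delta_*)=\inf_{\mathbf y}\,\sup_{\mathcal S}\,(\Theta-\mathbf y\cdot\mathbf v_N),\qquad f_N^-(\Delta_*)=\sup_{\mathbf y}\,\inf_{\mathcal S}\,(\Theta-\mathbf y\cdot\mathbf v_N).$$
When $\mathcal S$ consists of all scalars, these are the bounds of [1, §2.2].

**Theorem 3.** *Let $\Delta_\phi>\frac{c-1}{16}$, and suppose that $\mathcal S$ contains all scalars with $\Delta\ge\frac{c-1}{12}$. Then $f_N^\pm$ converge uniformly to the Liouville spectral function $f_L$. In every other case with $\Delta_\phi\ne\frac{c-1}{16}$, the spectrum $\mathcal S$ is excluded at a finite derivative order.*

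*Proof.* Suppose that, for infinitely many $N$, there are finitely supported probability measures $\pi_N$ on $\mathcal S$ with
$$\Big|\int v_{mn}\,d\pi_N\Big|\le\frac1N\qquad(m+n\le N\text{ odd}). \tag{13}$$
We first show that they converge to the normalized Liouville measure. The main point is that the derivative equations imply OPE convergence. Moments of the OPE distribution, which we use for this, have been studied for example in [18].

Expand
$$Z=\sum_{i,j\ge0}p_{ij}\,(2z)^{X_1}(2\bar z)^{X_2},\qquad X_1=h+i-\Delta_\phi,\quad X_2=\bar h+j-\Delta_\phi .$$
The $p_{ij}$ are non-negative and sum to one. A probability measure on $\mathcal S$ thus turns $X_1$ and $X_2$ into random variables. Put $X=X_1+X_2$ and $a=2\Delta_\phi$, so that $X\ge-a$.

For odd $k\le N$, the $k$-th derivative along $z=\bar z$ in (13) bounds the mean of $X(X-1)\cdots(X-k+1)$ by $1/N$. For $X\ge-a$, this polynomial is at least $(X-k)_+^k-(k+a)^k$. Hence
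$$\big\langle(X-k)_+^k\big\rangle\le(k+a)^k+1/N. \tag{14}$$

Each moment of $X$ is therefore bounded as $N\to\infty$. We have $h+\bar h\le X+a$ and $|X_1|,|X_2|\le|X|+a$. So the $\pi_N$ are tight, and the continuous functions $v_{mn}$ are uniformly integrable. Any weak limit $\pi$ is then a probability measure on $\mathcal S$ with finite moments that obeys all the derivative equations exactly.

For $\pi$, (14) holds without the term $1/N$. Thus $\langle|X|^k\rangle^{1/k}\le2(k+a)$ for odd $k$, and $\langle e^{\delta|X|}\rangle$ is finite for small $\delta$. The function $G=\int Z\,d\pi$ is consequently analytic near $(\frac12,\frac12)$, and it is crossing symmetric there.

Suppose that $G(z,z)=\langle(2z)^X\rangle$ stopped converging at some $z_*<1$. Then $G(1-z,1-z)$ would continue it analytically through $z_*$, contradicting Landau's theorem. By positivity, $G$ therefore converges on the whole square $0<z,\bar z<1$, and by analyticity it obeys (1) there.

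Theorem 2 now identifies $\pi$ as the normalized Liouville measure. That measure has no atoms, so $\int\Theta\,d\pi_N\to f_L(\Delta_*)$.

To prove the first assertion, let $\mathcal C_N$ be the closed convex hull of the values of $(\Theta,\mathbf v_N)$ on $\mathcal S$. It contains $(f_L(\Delta_*),0)$. If $t\ne f_L(\Delta_*)$, the result just proved shows that $(t,0)\notin\mathcal C_N$ for large $N$. A separating hyperplane gives $\lambda$ and $\mathbf y$ with
$$\sup_{\mathcal S}\,(\lambda\Theta-\mathbf y\cdot\mathbf v_N)<\lambda t .$$
Averaging over the Liouville measure shows that $\lambda$ has the sign of $t-f_L(\Delta_*)$. Dividing by $\lambda$ gives $f_N^+<t$ when $t>f_L$, and $f_N^->t$ when $t<f_L$.

Since $f_N^-\le f_L\le f_N^+$, this proves pointwise convergence. The bounds are monotone in $\Delta_*$ with values in $[0,1]$, and $f_L$ is a continuous distribution function, so the convergence is uniform.

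In the remaining cases, Theorem 2 shows that no sequence (13) exists. For large $N$, the origin then lies outside the closed convex hull of $\mathbf v_N(\mathcal S)$. Separation gives a functional that is strictly positive on $\mathcal S$. ∎

The second assertion proves the exclusion of $\Delta_\phi<\frac{c-1}{16}$ observed numerically in [1]. It also shows that any scalar-only gap $\Delta_{\rm gap}=\Delta_\phi>\frac{c-1}{12}$ is eventually excluded, as anticipated in [5].

## 6 Degeneracies and the TQFT factor

Consider a unitary, modular invariant CFT with $c>1$ and bounded spins. By [1, §3.2], its primaries are scalars, distributed with constant density in $P>0$. As in [1, §3.3], we take the primaries of each momentum to span a finite-dimensional real inner product space $V_P$.

Write the three-point coefficients as the DOZZ constant times a symmetric trilinear form $t$. Define $\phi_1\cdot_P\phi_2\in V_P$ by
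$$(\phi_1\cdot_P\phi_2,\phi)=t(\phi_1,\phi_2,\phi),\qquad\phi\in V_P .$$
We discard primaries whose three-point functions all vanish, so that these products span $V_P$. To remove ambiguities on null sets, we assume that the OPE densities $(\phi_1\cdot_P\phi_2,\phi_3\cdot_P\phi_4)$ are continuous in $P$.

**Theorem 4.** *The operator algebra of such a CFT is that of Liouville theory tensored with a finite-dimensional commutative Frobenius algebra.*

*Proof.* Theorem 1 gives, for all $P,P'>0$,
$$(\phi_1\cdot_P\phi_2,\ \phi_3\cdot_P\phi_4)=(\phi_2\cdot_{P'}\phi_3,\ \phi_1\cdot_{P'}\phi_4). \tag{15}$$
This is the identity left as a hypothesis in [1, §3.3].

Fix $P_0$ and set $V=V_{P_0}$. By (15), the Gram matrix of any family of products is independent of $P$. Hence
$$\iota_P:\ \phi_1\cdot_{P_0}\phi_2\mapsto\phi_1\cdot_P\phi_2$$
extends to an isometry of $V$ onto $V_P$. It satisfies $t(\phi_1,\phi_2,\iota_Pe)=t(\phi_1,\phi_2,e)$ for all $e\in V$. Applying this in each slot of the symmetric form $t$ gives
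$$t(\iota_{P_1}e_1,\iota_{P_2}e_2,\iota_{P_3}e_3)=t(e_1,e_2,e_3).$$
So $t$ is independent of the momenta. Finally, (15) with all momenta equal to $P_0$ says that the commutative product on $V$ is associative. ∎

As explained in [1], such an algebra can be diagonalized, and the theory is a direct sum of copies of Liouville theory.

## 7 On the remaining cases

We have not treated the endpoint $\Delta_\phi=\frac{c-1}{16}$. There the single block with $h=\bar h=\xi$ is crossing symmetric [1], so admissibility cannot simply be dropped from Theorem 1. Outside the admissible range, our results cover only identical operators with non-negative coefficients. We have also not addressed the large-$c$ questions of [1] about the BTZ spectral density.

Theorem 2 produces infinitely many spins at low twist but does not estimate their OPE coefficients. In a compact CFT these are governed by the vacuum block [10]. It would be interesting to know what replaces that universal behaviour when the vacuum is absent.

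## A Estimates on the fusion kernel

### A.1 The Ponsot–Teschner formula

Let $S_b(\zeta)=\Gamma_b(\zeta)/\Gamma_b(Q-\zeta)$. Both $S_b$ and $\Gamma_b$ have poles at $-mb-nb^{-1}$ with $m,n\ge0$. The function $\Gamma_b$ has no zeros, and $S_b(\zeta)\sim1/(2\pi\zeta)$ at the origin.

For $c>1$ we have $\beta\equiv\min{\rm Re}\,b^{\pm1}>0$. In any vertical strip, as $t={\rm Im}\,\zeta\to\pm\infty$, the standard asymptotics [10, 15] are
$$S_b(\zeta)=e^{\mp\frac{i\pi}2\left(\zeta^2-Q\zeta+\frac{Q^2+1}6\right)}\big(1+O(e^{-\beta|t|})\big),\qquad\log|\Gamma_b(\zeta)|=\tfrac12t^2\log|t|+O(t^2). \tag{16}$$
In particular, in such a strip and away from the poles,
$$|S_b(\zeta)|\le Ce^{\pi|t|({\rm Re}\,\zeta-Q/2)}. \tag{17}$$

Put $d=i(P_2-P_4)$ and $U=i(P_1-P_4,\,-P_1-P_4,\,P_2+P_3,\,P_2-P_3)$. The kernel of [14], in the conventions of [10, §2.1], is $w_s(P)K$, where $K=D_s(P)D_t(P')J(P,P')$ and
$$J=\int\frac{ds}i\,S_b(\tfrac Q2-d\pm iP-s)\,S_b(\tfrac Q2\pm iP'-s)\prod_{k=1}^4S_b(s+U_k),$$
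$$D_s=\frac{\Gamma_b(Q\pm2iP)}{\prod_k\Gamma_b(\frac Q2\pm iP+U_k-d)},\qquad D_t=\frac{\Gamma_b(Q\pm2iP')}{\prod_k\Gamma_b(\frac Q2\pm iP'+U_k)} .$$
The contour runs upward, with the poles of the $S_b(s+U_k)$ on its left and all other poles on its right.

The function $K$ is even in $P$ and in $P'$. The shift $s\to s+d$ shows that it is invariant under $P_2\leftrightarrow P_4$, $P\leftrightarrow P'$, which interchanges the two channels. This is why the same $K$ occurs twice in (4).

### A.2 Proof of Lemma 2

Work in the strips $|{\rm Im}\,P|,|{\rm Im}\,P'|\le Q$. The left poles do not depend on $P$ or $P'$. All singularities of $K$, whether from pinching or from the prefactors, are therefore poles at finitely many fixed values of $P$ or of $P'$. By admissibility, none of these values is real. Remove small discs around them.

Move the contour to a fixed vertical line that lies to the left of all right poles and avoids the left poles. This adds integrals over finitely many fixed small circles. Since $\sum_kU_k=2d$, (17) bounds the integrand by
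$$Ce^{-2\pi Q|{\rm Im}\,s|+C(|P|+|P'|)} .$$
Hence $|J|\le Ce^{C(|P|+|P'|)}$.

In $D_s$, $D_t$, $w_s$ and $w_t$, the $t^2\log|t|$ terms of (16) cancel. Each is thus bounded by $Ce^{C|P|^2}$ in its own variable. This proves the bound on $K$ outside the discs.

For small $u$, the first formula of (4) now continues analytically in $x$ to a neighbourhood of $\mathcal I_s$, minus finitely many points. Its left side is regular at those points. So each negative Laurent coefficient of $K$ there, regarded as a function of $y$, integrates to zero against $\omega_t(dy)\tilde F_y(u)$. By Lemma 1 it vanishes.

These singularities are therefore removable, and the maximum principle extends the bound into the discs. The same argument applies in $y$. ∎

### A.3 Proof of Lemma 4

Let $\Delta_\phi>\frac{c-1}{16}$. Equation (4) gives $E_h(u)\le Cu^\xi$ uniformly for bounded $h$. By independence, $w(P')K(h,y)$ vanishes only to some finite order $2j$ at $P'=0$. Laplace's method then gives
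$$E_h(u)\sim C_h\,u^\xi|\log u|^{-j-1/2},\qquad C_h\ne0 .$$
Since $E_h>0$, we have $C_h>0$, and the claims follow.

For $0<\alpha<Q/4$, continue (4) in the external weight, as in [10, eq. (1.6) and §2.3]. The first pole to cross the contour is a double pole at weight $h_*$. One factor comes from $w\,D_t$ and the other from a pinch in $J$. All other contributions have strictly larger weight. Evaluating the pinch by a single residue gives, uniformly for bounded $h=\xi+P^2$,
$$E_h(u)=u^{h_*}\big(\gamma(h)|\log u|+O(1)\big),$$
$$\gamma(h)=\frac{(Q-4\alpha)\,\Gamma_b(Q)^2\,\Gamma_b(Q-2\alpha)^4\,\Gamma_b(2Q-4\alpha)}{2\pi\,\Gamma_b(Q-4\alpha)}\;\frac{\Gamma_b(Q\pm2iP)}{\Gamma_b(\frac Q2\pm iP)^2\,\Gamma_b(\frac{3Q}2-2\alpha\pm iP)^2}.$$
At $h=0$ the pole is simple, and
$$E_0(u)\sim\frac{\Gamma_b(2Q)\,\Gamma_b(Q-2\alpha)^2\,\Gamma_b(2Q-4\alpha)}{\Gamma_b(Q)\,\Gamma_b(Q-4\alpha)\,\Gamma_b(2Q-2\alpha)^2}\;u^{h_*}.$$

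Poles collide at isolated values of $\alpha$, and at $h=0$. The blocks and the displayed leading terms are holomorphic there, so the maximum principle on small circles in $\alpha$ and $h$ extends the remainder bounds to these points.

Every argument of $\Gamma_b$ in $E_0$, and in $\gamma(h)$ for $h>0$, has positive real part. The coefficients are therefore finite and nonzero, and they are positive because $E_h>0$. ∎

### A.4 Proof of Lemma 5

Here $d=0$ and $U=(0,-2iP_\phi,2iP_\phi,0)$, where $\Delta_\phi/2=\xi+P_\phi^2$. Define
$$\mathcal N(P)=e^{-\pi QP}D_s(P)>0,$$
$$\psi(P')=w(P')D_t(P')\,S_b(2iP')\,S_b(\tfrac Q2-iP')^2\,S_b(\tfrac Q2-iP'\pm2iP_\phi),$$
and define $\varrho$ by (9).

For small $\eta$, $\psi$ is holomorphic in the strip and obeys the stated bound. The double zero of $w$ and the simple pole of $S_b(2iP')$ give it a simple zero at the origin. It follows that $\varrho$ is holomorphic and that $\varrho(P,0)=0$.

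If $P\le1$ or $|{\rm Re}\,P'|>P/2$, the bound on $\varrho$ follows from the bound on $J$ in section A.2. Otherwise, move the contour in $J$ to ${\rm Re}\,s=\frac Q2+2\eta$. There are three contributions.

1. **The poles at $s=\frac Q2\mp iP'$.** By (16),
$$S_b(iP'+iP)\,S_b(iP'-iP)=e^{-\pi QP+2\pi iPP'}\big(1+O(e^{-\beta P/2})\big).$$
These poles give the two displayed terms of (9). The error obeys the bound on $\varrho$ when $\eta\le\beta/(8\pi)$.

2. **The poles at $s=\frac Q2\pm iP$.** By (17), their residues are at most $Ce^{-2\pi QP+C|P'|}$.

3. **The shifted line.** By (17), the integrand is at most
$$Ce^{-\pi(Q+4\eta)P-\pi(Q-4\eta)|{\rm Im}\,s|+C|P'|},$$
which is integrable in $s$.

After multiplication by $e^{\pi QP}w(P')D_t(P')$, the last two contributions also obey the bound on $\varrho$. ∎
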